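# Bryant surfaces with Cantor ends by adding poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro-Infantes and Hidalgo proved that every compact Riemann surface contains a Cantor set whose complement admits a proper conformal immersion of constant mean curvature one (CMC-1) into hyperbolic 3-space. We give a short elementary proof, based on an explicit formula that adds a pole to a rational null curve. A variant produces proper CMC-1 faces with Cantor ends in de Sitter space, which answers a question of the same authors.

## 1. Introduction

A *Cantor set* is a nonempty, compact, totally disconnected set without isolated points. We give a new proof of the following theorem.

**Theorem A** (Castro-Infantes and Hidalgo [CH, Theorem 1.2]). *Every compact Riemann surface $M$ contains a Cantor set $C$ such that $M\setminus C$ admits a proper conformal CMC-1 immersion into $\mathbb H^3$.*

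**Previous work.** Alarcón and Forstnerič [AF] showed that every bordered Riemann surface admits a proper conformal CMC-1 immersion into $\mathbb H^3$. The proof of Theorem A in [CH] follows Forstnerič's construction of Cantor ends [Fo]. Each step of its induction uses a Mergelyan theorem for null curves with control of the zeros of one coordinate [ACH], a general position theorem, and a boundary deformation based on the Riemann–Hilbert method of [AF].

The strongest known result is due to Alarcón and Hidalgo [AH]: every open Riemann surface admits a proper conformal CMC-1 immersion into $\mathbb H^3$. To prove it, they develop a Runge–Mergelyan theory for null curves in $\mathrm{SL}_2(\mathbb C)$.

**What is new.** The proof of Theorem A in Section 2 uses no approximation theorem, Riemann–Hilbert problem, period correction or general position theorem. Like the earlier proofs, it uses Bryant's projection from null curves to CMC-1 surfaces. Beyond that, it needs only partial fractions, Montel's theorem, and the existence of a nonconstant meromorphic function on $M$.

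Section 3, which is not needed for Theorem A, adapts the method to de Sitter space.

**Theorem B.** *Every compact Riemann surface $M$ contains a Cantor set $C$ such that $M\setminus C$ admits a weakly complete proper CMC-1 face into $\mathbb S^3_1$.*

Theorem 1.5 of [CH] is this statement with "almost proper" in place of "proper", and the proper case is left open there. I know of no earlier answer. The approximation theorems of [CH], its results on bordered surfaces, and the general theorem of [AH] are not reproved here.

**Borrowed ideas.** Formulas (1) and (7) below are the correspondence of Martín, Umehara and Yamada [MUY], after a linear change of coordinates. The idea of obtaining a Cantor set from the accumulating poles of rational maps is due to Orevkov [O], who used it for curves in $\mathbb C^2$; see also [D].

## 2. Proof of Theorem A

Let $\mathbb P=\mathbb C\cup\{\infty\}$, with the spherical distance. For a matrix $X$, put $\|X\|^2=\operatorname{tr}XX^*$. A *null curve* is a holomorphic immersion $F$ of a Riemann surface into $\mathrm{SL}_2(\mathbb C)$ with $\det F'=0$. We use the following classical fact.

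> **Bryant's projection** [B, Theorem A]. If $F$ is a null curve, then $FF^*$ is a conformal CMC-1 immersion into $\mathbb H^3=\{XX^*:X\in\mathrm{SL}_2(\mathbb C)\}$.

Since $\operatorname{tr}FF^*=\|F\|^2$, the map $FF^*$ is proper whenever $F$ is.

### 2.1. Reduction to the sphere

**Proposition.** *For every finite set $B\subset\mathbb P$ there are a Cantor set $C_0\subset\mathbb P$ containing $B$ and a proper null curve $\Phi:\mathbb P\setminus C_0\to\mathrm{SL}_2(\mathbb C)$.*

To deduce Theorem A, take a nonconstant meromorphic function $f:M\to\mathbb P$ and let $B$ be its set of critical values. The map $f$ is open and surjective and has finite fibres, so $C=f^{-1}(C_0)$ is a Cantor set. The restriction $f:M\setminus C\to\mathbb P\setminus C_0$ is proper and has no critical points. Hence $\Phi\circ f$ is a proper null curve, and its Bryant projection is the required immersion.

It remains to prove the Proposition.

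### 2.2. Rational null curves

A *model* is a matrix function

$$
F=\frac1w\begin{pmatrix}1&z\\ v&zv+w^2\end{pmatrix},
\qquad v,w\ \text{rational},\quad v'=-(w')^2,\quad w(\infty)=1. \tag{1}
$$

Clearly $\det F=1$. In $F'$, subtract $z$ times the first column from the second, and then $v$ times the first row from the second. This gives

$$
\det F'=\det\begin{pmatrix}-w'/w^2&1/w\\ v'/w&w'\end{pmatrix}=-\frac{(w')^2+v'}{w^2}=0 .
$$

Let $E_F$ be the finite set consisting of $\infty$ and the zeros and poles of $w$. Every finite pole of $v$ is a pole of $w$, so $F$ is holomorphic off $E_F$.

The first row of $F$ has length $r=\sqrt{1+|z|^2}/|w|$. Since $\det F=1$, the second row has length at least $1/r$. Therefore

$$
\delta_F:=1/\|F\|\ \le\ \rho_F:=\min(r,1/r). \tag{2}
$$

At each point of $E_F$, the function $r$ tends to $0$ or $\infty$. So $\delta_F$ and $\rho_F$ extend to continuous functions on $\mathbb P$ that vanish exactly on $E_F$.

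### 2.3. Adding poles

The next lemma shows that adding a pole at or near $E_F$ changes $\delta_F$ only slightly, uniformly on the whole sphere.

**Lemma 1.** *Let $F$ be a model and let $a\in\mathbb C$ be a point that is not a pole of $w$. There are models $F_t$ $(t\ne0)$, with data $v_t,w_t$, such that:*

1. *the poles of $w_t$ are $a$ and the poles of $w$;*
2. *$\rho_{F_t}\to\rho_F$ pointwise on $\mathbb P\setminus\{a\}$ as $t\to0$;*
3. *$\limsup_{t\to0}\ \sup_{\mathbb P}|\delta_{F_t}-\delta_F|\le\rho_F(a)$.*

*Proof.* Write $w'=Q/P$ with polynomials $P,Q$ and $P(a)\ne0$. Since $w$ is holomorphic at $\infty$, we have $\deg Q\le\deg P$. Put

$$
k=\deg P+1,\qquad \eta=\frac{P}{(z-a)^{k+1}} .
$$

Each of the functions $\eta$, $w'\eta$, $\eta^2$ is $O(z^{-2})$ at $\infty$ and has no pole other than $a$. So each is a linear combination of the powers $(z-a)^{-j}$ with $j\ge2$. Let $\phi,\alpha,\beta$ be their respective primitives vanishing at $\infty$. These are polynomials in $1/(z-a)$, of degrees exactly $k$, at most $k$, and exactly $2k+1$. Hence

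$$
\alpha/\phi=O(1)\quad\text{and}\quad\beta/\phi^2\to\infty\qquad\text{as }z\to a. \tag{3}
$$

Set

$$
w_t=w+t\phi,\qquad v_t=v-2t\alpha-t^2\beta . \tag{4}
$$

Then $v_t'=-(w'+t\eta)^2=-(w_t')^2$ and $w_t(\infty)=1$. These data define models $F_t$, and assertions 1 and 2 are clear.

For assertion 3, it suffices to show that

$$
\limsup_{j\to\infty}|\delta_{F_{t_j}}(z_j)-\delta_F(z_j)|\le\rho_F(a)
$$

for all sequences $t_j\to0$ and $z_j\in\mathbb P$. By continuity we may assume $z_j\notin E_{F_{t_j}}$. By compactness we may assume that $z_j\to p$ and $s_j:=t_j\phi(z_j)\to s$ in $\mathbb P$.

If $p\notin E_F\cup\{a\}$, then $F_{t_j}(z_j)\to F(p)$ and we are done. Otherwise $\delta_F(z_j)\to\delta_F(p)\le\rho_F(p)\le\rho_F(a)$. As both terms of the difference are nonnegative, it is enough to show that $\limsup\delta_{F_{t_j}}(z_j)\le\rho_F(a)$.

*Case $s=0$.* Here $w_{t_j}(z_j)=w(z_j)+s_j\to w(p)$ in $\mathbb P$. By (2),

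$$
\delta_{F_{t_j}}(z_j)\le\rho_{F_{t_j}}(z_j)\longrightarrow\rho_F(p)\le\rho_F(a).
$$

*Case $s\ne0$* (possibly $s=\infty$). Here $\phi(z_j)\to\infty$, so $p=a$. The functions $v,w$ are bounded near $a$. Evaluating at $z_j$ and using (3), we get

$$
\frac{w_{t_j}}{s_j}=\frac{w}{s_j}+1=O(1),\qquad
\frac{v_{t_j}}{s_j^2}=\frac{v}{s_j^2}-\frac{2}{s_j}\,\frac{\alpha}{\phi}-\frac{\beta}{\phi^2}\longrightarrow\infty . \tag{5}
$$

Since $s_j$ stays away from $0$, the entry $v_{t_j}/w_{t_j}$ of $F_{t_j}(z_j)$ tends to $\infty$. Thus $\delta_{F_{t_j}}(z_j)\to0$. ∎

**Lemma 2.** *Let $F$ be a model, let $\kappa>0$, and let $A\subset\mathbb C$ be a finite set on which $\rho_F<\kappa$. There is a model $G$ with $A\subset E_G$ and $\sup_{\mathbb P}|\delta_G-\delta_F|\le\kappa\,\#A$.*

*Proof.* Apply Lemma 1, with $t$ small, at each point of $A$ in turn, skipping the points that are already poles of $w$. By assertion 1, no pole of $w$ is ever lost. By assertion 2, the inequality $\rho<\kappa$ persists at the points not yet treated. By assertion 3, each step changes $\delta$ by less than $\kappa$. ∎

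It follows that for every model $F$ and every $\varepsilon>0$ there is a model $G$ such that

> **(S)** $\ \sup_{\mathbb P}|\delta_G-\delta_F|\le\varepsilon$, $\ E_F\subset E_G$, and each point of $E_F$ lies within $\varepsilon$ of a different point of $E_G$.

Indeed, put $\kappa=\varepsilon/(2\,\#E_F)$. For each $p\in E_F$ choose $p^*\in\mathbb C\setminus E_F$ within $\varepsilon$ of $p$ and with $\rho_F(p^*)<\kappa$. Apply Lemma 2 to the set of all the points $p^*$ and all the points $p\ne\infty$. The point $\infty$ lies in $E_G$ by definition.

### 2.4. Proof of the Proposition

Apply Lemma 2 to the model with $w=1$, $v=0$, taking $\kappa=2$ and $A=B\setminus\{\infty\}$. This gives a model $F_1$ with $B\subset E_{F_1}$. We construct models $F_n$ inductively, writing $E_n=E_{F_n}$ and $\delta_n=\delta_{F_n}$. Put $\varepsilon_0=1$.

Given $F_n$, let $U_n$ be a union of open discs of radius less than $1/n$, with pairwise disjoint closures, one centred at each point of $E_n$. Choose $\varepsilon_n>0$ with

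$$
2\varepsilon_n\le\varepsilon_{n-1},\qquad 2\varepsilon_n<\min_{\mathbb P\setminus U_n}\delta_n .
$$

Let $F_{n+1}$ be given by (S) for $F=F_n$ and $\varepsilon=\varepsilon_n$.

The functions $\delta_n$ converge uniformly to a continuous function $\delta\ge0$, and $|\delta-\delta_n|\le2\varepsilon_n$. Let $C_0=\delta^{-1}(0)$, a compact set. The sets $E_n$ increase, and $\delta>0$ off $U_n$. Hence

$$
B\subset E_n\subset C_0\subset U_n\qquad\text{for all }n. \tag{6}
$$

By (6), a connected subset of $C_0$ has diameter at most $2/n$ for every $n$. Also, each point of $C_0$ lies within $1/n+\varepsilon_n$ of two distinct points of $E_{n+1}\subset C_0$, so it is not isolated. Thus $C_0$ is a Cantor set containing $B$ and $\infty$.

On $\Omega=\mathbb P\setminus C_0\subset\mathbb C$, the maps $F_n$ are holomorphic and $\|F_n\|=1/\delta_n\to1/\delta$ locally uniformly. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic map $\Phi$ with

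$$
\det\Phi=1,\qquad\det\Phi'=0,\qquad\Phi_{12}=z\,\Phi_{11},\qquad\|\Phi\|=1/\delta .
$$

The first and third identities show that $\Phi_{11}$ has no zeros. So $\Phi_{12}'-z\Phi_{11}'=\Phi_{11}\ne0$, and $\Phi$ is an immersion. Finally, for every $R>0$ the set $\{\|\Phi\|\le R\}=\{\delta\ge1/R\}$ is compact, so $\Phi$ is proper. This proves the Proposition and Theorem A. ∎

## 3. Proper CMC-1 faces in de Sitter space

Let $J=\operatorname{diag}(1,-1)$, and identify $\mathbb S^3_1$ with the Hermitian matrices of determinant $-1$. For a null curve $F$, put $\psi_F=FJF^*$. The matrix $F^{-1}F'$ is nonzero and nilpotent, and its kernel $[g:1]$ defines the *secondary Gauss map* $g$. We use two standard facts.

- If $g$ is nonconstant, then $\psi_F$ is a CMC-1 face [Fu, Theorem 1.9].
- This face is *weakly complete* if the metric $\|dF\,F^{-1}\|^2$ is complete [FRUYY, §1].

The metric in question is the pullback of a right-invariant, hence complete, metric on $\mathrm{SL}_2(\mathbb C)$. So it is complete whenever $F$ is proper.

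To make $\psi_F$ proper we must be able to interchange the rows of $F$, so we enlarge the class of curves. Let $F$ be a matrix of rational functions with $\det F=1$, whose set of poles $E_F$ contains $\infty$. Call $F$ *good* if:

- **(a)** $F$ is a null curve on $\mathbb P\setminus E_F$;
- **(b)** $F_{12}/F_{11}$ and $F_{22}/F_{21}$ are nonconstant rational functions;
- **(c)** $\|\psi_F\|\to\infty$ at each point of $E_F$.

In this section, $\delta_F$ denotes $1/\|\psi_F\|$. By (c), it extends to a continuous function on $\mathbb P$ with zero set $E_F$.

A good curve can be written as

$$
F=\frac1w\begin{pmatrix}1&u\\ v&uv+w^2\end{pmatrix},\qquad u'v'=-(w')^2, \tag{7}
$$

with $u,v,w$ rational. The second equation is equivalent to $\det F'=0$, by the computation in §2.2. The entries of $\psi=\psi_F$ satisfy

$$
\psi_{11}=\frac{1-|u|^2}{|w|^2},\qquad
\psi_{21}=\frac{(1-|u|^2)\,v-\bar u\,w^2}{|w|^2}. \tag{8}
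$$

**Lemma 3.** *Let $F$ be good, and let $a\in\mathbb C\setminus E_F$ satisfy $F_{11}(a)\ne0$, $u'(a)\ne0$ and $|u(a)|\ne1$. For small $t\ne0$ there are good curves $F_t$, with the same function $u$, such that:*

1. *$E_F\cup\{a\}\subset E_{F_t}$;*
2. *$F_t\to F$ uniformly on compact subsets of $\mathbb P\setminus(E_F\cup\{a\})$ as $t\to0$;*
3. *$\limsup_{t\to0}\ \sup_{\mathbb P}|\delta_{F_t}-\delta_F|\le1/|\psi_{11}(a)|$.*

*Proof. Construction.* Let $S$ be the set of poles of $u,v,w,1/w$, and let $d\ge1$ bound their orders. Then $\infty\in E_F\subset S$ and $a\notin S$.

Let $V$ be the space of polynomials $\phi$ in $1/(z-a)$ that vanish to order at least $N$ on $S$ and at the zeros of $u'$. It is infinite-dimensional. Fix $N\ge7d$ so large that, for every $\phi\in V$, the 1-forms

$$
(w'/u')\,d\phi\qquad\text{and}\qquad(\phi'/u')\,d\phi
$$

have no pole other than $a$ and vanish to order at least $7d$ on $S$. By the residue theorem they have rational primitives $\alpha$ and $\beta$, which we normalize to vanish at $\infty$.

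The conditions $\alpha|_S=\beta|_S=0$ are at most $2\,\#S$ homogeneous equations in $\phi$, of degree one or two. They therefore have a solution $\phi\ne0$ in any complex subspace of $V$ of dimension $2\,\#S+1$. Fix such a solution. Then $\phi,\alpha,\beta$ vanish to order at least $7d$ on $S$.

Since $\phi(\infty)=0$, the function $\phi$ has a pole at $a$, of some order $k\ge1$. As $u'(a)\ne0$, the pole orders of $\alpha$ and $\beta$ at $a$ are at most $k$ and exactly $2k+1$. So (3) holds. Define $w_t,v_t$ by (4), and define $F_t$ by (7) with data $u,v_t,w_t$. Then $u'v_t'=-(w_t')^2$, so $\det F_t'=0$.

*Away from $a$.* Let $\sigma$ denote the distance to $S$, and work outside any fixed disc about $a$. There $u,v,w,1/w$ are $O(\sigma^{-d})$, while $\phi,\alpha,\beta$ are $O(\sigma^{7d})$. Since

$$
\frac1{w_t}-\frac1w=-\frac{t\phi}{w^2\,(1+t\phi/w)},
$$

the changes in $v$, $w$ and $1/w$ are $O(|t|\sigma^{5d})$ for small $t$. The entries of $F$ are polynomials of degree at most three in $u,v,w,1/w$. Hence

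$$
F=O(\sigma^{-3d}),\qquad F_t-F=O(|t|\sigma^{3d}),\qquad\psi_{F_t}-\psi_F=O(|t|). \tag{9}
$$

This proves assertion 2, and (b) for $F_t$ follows. It also shows that, outside the disc, $F_t$ has the same poles as $F$ and satisfies (c).

In the spherical metric, $\|dF\|$ has a positive lower bound on $\mathbb P\setminus E_F$, because it is nonzero and tends to $\infty$ at the poles. By (9) for a smaller disc and Cauchy's estimates, $dF_t-dF\to0$ uniformly outside the disc. So $F_t$ satisfies (a) there for small $t$.

*Near $a$.* Take a closed disc about $a$ that misses $S$ and on which $u'\ne0$ and $|u|\ne1$. In this disc, $F_t$ can have poles only at $a$ and at the zeros of $w_t$. Elsewhere it is an immersion, because the ratio of the entries of its first row is $u$.

By (8), the $(1,1)$ entry of $\psi_{F_t}$ tends to $\infty$ at the zeros of $w_t$. The $(2,1)$ entry tends to $\infty$ at $a$, where $v_t/w_t^2$ has a pole. Thus $F_t$ is good and assertion 1 holds.

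*Assertion 3.* Matrices in $\mathbb S^3_1$ have norm at least $1$. So (9) gives $\delta_{F_t}\to\delta_F$ uniformly outside any disc about $a$. As in Lemma 1, it remains to consider $t_j\to0$ and $z_j\to a$, with $z_j\notin E_{F_{t_j}}$ and $t_j\phi(z_j)\to s\in\mathbb P$.

If $s=0$, the $(1,1)$ entry of $\psi_{F_{t_j}}(z_j)$ tends to $\psi_{11}(a)$. If $s\ne0$, then (5) gives $v_{t_j}/w_{t_j}^2\to\infty$ at $z_j$, so the $(2,1)$ entry tends to $\infty$ by (8). In both cases $\limsup\delta_{F_{t_j}}(z_j)\le1/|\psi_{11}(a)|$. Since also $\delta_F(a)\le1/|\psi_{11}(a)|$, assertion 3 follows. ∎

**Proof of Theorem B.** Take $f$ and $B$ as in §2.1. After multiplying $f$ by a nonzero constant, we may assume that $B$ misses the unit circle.

*The first curve.* Start from the good curve $\left(\begin{smallmatrix}1&z\\1&z+1\end{smallmatrix}\right)$, and apply Lemma 3 in turn at each point of $B$ that is not yet a pole. The hypotheses hold because $u=z$ throughout. We obtain a good curve $F_1$ with $B\subset E_{F_1}$.

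*The inductive step.* Let $F$ be good, let $\varepsilon>0$, and let $K\subset\mathbb P\setminus E_F$ be compact. We claim that there is a good curve $G$ satisfying (S), with no poles on $K$, such that

$$
\|G-F\|\le\varepsilon,\qquad\|G'\|\ge(1-\varepsilon)\|F'\|\qquad\text{on }K. \tag{10}
$$

Let $p\in E_F$. Since $|\psi_{21}|^2=1+\psi_{11}\psi_{22}$, condition (c) implies that $\max(|\psi_{11}|,|\psi_{22}|)\to\infty$ at $p$. Choose $a\notin K\cup E_F$ close to $p$, avoiding the zeros of $F_{11}$, of $F_{21}$, and of the derivatives of the two ratios in (b).

Left multiplication by $T=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ or by $T^{-1}$ preserves goodness, $E_F$ and $\delta_F$, and it interchanges $\psi_{11}$ and $\psi_{22}$. If $|\psi_{11}(a)|\ge|\psi_{22}(a)|$, apply Lemma 3 to $F$. Otherwise apply it to $TF$ and multiply the result by $T^{-1}$. The hypothesis $|u(a)|\ne1$ holds by (8), since the relevant diagonal entry is nonzero.

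This adds a pole at $a$ and keeps all the old poles. Taking $a$ close to $p$ and then $t$ small, we make the changes in $\delta_F$ on $\mathbb P$, and in $F$ and $F'$ on $K$, as small as we wish. Doing this once for each pole of the original curve proves the claim.

*The limit.* Repeat the construction of §2.4, also imposing (10) at step $n$ with $K=\mathbb P\setminus U_n$. As before, we obtain a Cantor set $C_0=\delta^{-1}(0)$ containing $B$.

By (6), every compact subset of $\Omega=\mathbb P\setminus C_0$ lies in the connected set $\mathbb P\setminus U_n\subset\Omega$ for all large $n$. So $\Omega$ is connected, and by (10) the maps $F_n$ converge locally uniformly on $\Omega$. The limit $\Phi$ is an immersion, because $\prod_{n\ge1}(1-\varepsilon_n)>0$. Thus $\Phi$ is a null curve with $\|\psi_\Phi\|=1/\delta$. It follows that $\psi_\Phi$ is proper, and hence so is $\Phi$.

Suppose that the secondary Gauss map of $\Phi$ were constant. Then $d\Phi=\Phi Y\omega$ for a holomorphic 1-form $\omega$ and a constant matrix $Y$ with $Y^2=0$. So $\Phi Y$ is constant, and $\Phi$ takes values in a complex line. A proper holomorphic immersion into a line is a covering, so $\Omega$ would be biholomorphic to $\mathbb C$. This is impossible, because $\mathbb P\setminus\Omega$ is disconnected.

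Finally, put $C=f^{-1}(C_0)$. As in §2.1, $C$ is a Cantor set and $\Phi\circ f$ is a proper null curve on $M\setminus C$. Its secondary Gauss map is nonconstant. Therefore $\psi_\Phi\circ f$ is a weakly complete proper CMC-1 face. ∎
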